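\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\rn{\mathbb{R}^{N}}
\def\vare{\varepsilon}
\def\umin{u_{\min}}
\def\umax{u_{\max}}

\begin{document}

\title{On the uniqueness of large solutions with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to the uniqueness question for a class of boundary blow-up problems whose model is
$$
\begin{cases}
\Delta u=a(x)u^{p} & \text{in}\ \Omega,\\
u=+\infty & \text{on}\ \partial\Omega,
\end{cases}
$$
where $\Omega$ is a smooth bounded domain of $\rn$, $p>1$, and $a>0$ in $\Omega$. If $N\ge2$, there is a continuum of solutions for a weight $a\in C^\infty(\rn)$ that vanishes at just one boundary point. A continuous weight with the same property exists for every nondecreasing Keller--Osserman nonlinearity. On the other hand, the model problem has a unique solution if $a$ is smooth with no zero of infinite order, if it is comparable with an arbitrary bounded function of the distance to the boundary, or if its oscillation stays below a suitable logarithmic bound.
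\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide whether monotonicity of the absorption is enough for the uniqueness of nonnegative solutions to
\begin{equation}\label{pb}
\begin{cases}
\Delta u=a(x)f(u) & \text{in}\ \Omega,\\
u=+\infty & \text{on}\ \partial\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a smooth bounded domain of $\rn$, $a$ is continuous and positive in $\Omega$, and $f$ is nondecreasing and satisfies the Keller--Osserman condition. The weight may vanish on $\partial\Omega$, as it does in degenerate logistic models. With finite boundary data the solution is unique. Problem \eqref{pb} has a minimal and a maximal solution, and the question is whether they coincide.

If $f(u)=u^p$ and $a$ is positive up to the boundary, uniqueness is classical (see \cite{bm} and references therein). For weights vanishing on $\partial\Omega$, it was proved when $a$ behaves like a power of the distance $d$ to the boundary \cite{dh,gls}, when this behavior varies along the boundary \cite{lg03,gm07}, and when $a$ behaves like a suitable monotone function of $d$ \cite{cr,cd,lg06}. An approach that needs no blow-up rate is developed in \cite{lm,lmv} for weights that decrease towards the boundary. In that framework a Dini-type lower bound on $a$ is shown in \cite{sh} to be sufficient, and is conjectured to be necessary.

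Each of these results prescribes either the rate at which the weight vanishes or its monotonicity. Whether such restrictions can be dropped is the general uniqueness problem that underlies \cite{lm,lmv} and the second part of \cite{lgb}. The multiplicity results we know of require a nonmonotone $f$ \cite{ddgr} or a weight that changes sign \cite{gm11}. For the autonomous case $a\equiv1$ with a general $f$, which we do not treat, see \cite{cdg,kim}.

Problem \eqref{pb} is also a singular Dirichlet problem. If $f(u)=u^p$, then $v=u^{1-p}$ solves
\begin{equation}\label{pbq}
\begin{cases}
\displaystyle -\Delta v+\eta\frac{|\nabla v|^2}{v}=\tilde a(x) & \text{in}\ \Omega,\\
v=0 & \text{on}\ \partial\Omega,
\end{cases}
\end{equation}
with $\eta=\frac{p}{p-1}>1$ and $\tilde a=(p-1)a$. For $0<\eta<1$, problem \eqref{pbq} is equivalent to a singular semilinear problem of the type studied in \cite{op}. For $\eta\ge1$, existence is proved in \cite{a6} and uniqueness is investigated in \cite{cl}.

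\medskip

We prove that uniqueness fails. If $N\ge2$, then for every $f$ there is a weight in $C(\overline\Omega)$, vanishing at a single boundary point, for which \eqref{pb} has a continuum of solutions (Theorem \ref{gen}). If $f$ is a power, the weight can be taken in $C^\infty(\rn)$ (Theorem \ref{smooth}). For a suitable $f$, uniqueness fails in every dimension even with $1\le a\le2$ and $a$ H\"older continuous with any prescribed exponent less than one (Theorem \ref{holder}).

Our starting point is a device of Oliva and Petitta \cite{op}: for an equation with a monotone nonlinearity and a measure source, a solution of the equation without source plus the potential of the source is a supersolution. We apply it to a problem that has no source. We switch off the absorption in a channel ending at a boundary point, and we regard the absorption that has been removed as a source. If the channel is thin, this source is a finite measure. The minimal solution then stays below a fixed function, however small the we make the weight in the channel, while the channel carries arbitrarily large subsolutions. Absorption fading along a line that meets the boundary was considered in \cite{ms}, in connection with existence and with the propagation of singularities.

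The paper is organized as follows. Section \ref{secnon} contains the counterexamples just described. In Section \ref{secmodel} we prove three uniqueness theorems for $f(u)=u^p$, together with an example showing that the logarithmic scale in the last one cannot be improved. They show that the obstruction is the oscillation of $a$ along the boundary and not its rate of decay. Section \ref{secquad} gives the consequences for \eqref{pbq}.

\subsection*{Notations}
The letters $c$ and $C$ stand for positive constants that may vary from one occurrence to the next, and $X\asymp Y$ means $cY\le X\le CY$. We set $d(x)=\operatorname{dist}(x,\partial\Omega)$. This function is smooth near $\partial\Omega$, and $H>0$ denotes a bound for $|\Delta d|$ there. We denote by $\rho$ the solution of $-\Delta\rho=c_0$ in $\Omega$ that vanishes on $\partial\Omega$, where the constant $c_0>0$ is such that $\rho\le1/e$, and we put $L=\log(1/\rho)\ge1$. By Hopf's lemma $\rho\asymp d$ and $|\nabla\rho|^2+\rho\asymp1$. Hence
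\begin{equation}\label{rho}
\Delta\rho^{-s}\asymp\rho^{-s-2}\quad\text{in}\ \Omega,
\end{equation}
uniformly for $s$ in compact subsets of $(0,\infty)$. When $f(u)=u^p$ with $p>1$, we write $\beta=\frac1{p-1}$.

\section{Main assumptions and nonuniqueness of solutions}\label{secnon}

Throughout, $\Omega\subset\rn$ is open, bounded and connected, with $C^\infty$ boundary. A \emph{weight} is a bounded, continuous, positive function on $\Omega$. The function $f$ is continuous and nondecreasing on $[0,\infty)$, and
\begin{equation}\label{hf}
f(0)=0,\qquad f>0\ \text{on}\ (0,\infty),\qquad \int_1^\infty\frac{ds}{\sqrt{F(s)}}<\infty,\quad\text{where}\ F(s)=\int_0^sf.
\end{equation}

\begin{defin}
A nonnegative continuous function $u$ on an open set $D\subset\Omega$ is a \emph{subsolution} if $\Delta u\ge af(u)$ in the sense of distributions. \emph{Supersolutions} and \emph{solutions} are defined with $\le$ and $=$. A supersolution or a solution in $\Omega$ is \emph{large} if it tends to $+\infty$ as $d(x)\to0$.
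\end{defin}

\begin{remark}\label{facts}
Solutions belong to $W^{2,q}_{loc}$ for every $q<\infty$. We shall use three classical facts.
\begin{itemize}
\item[(i)] If $u$ is a subsolution and $z$ a supersolution in $D$, and $\limsup(u-z)\le0$ at every point of $\partial D$, then $u\le z$. Indeed, $u-z$ is subharmonic where it is positive.
\item[(ii)] If $\varphi$ is smooth and $\Delta\varphi\ge af(\varphi)$ on $\{\varphi>0\}$, then $\varphi^+$ is a subsolution, by Kato's inequality.
\item[(iii)] If $u\ge0$ is continuous and $\Delta u\ge\lambda f(u)$ in $B(x,r)$, with $\lambda>0$, then $u(x)$ is bounded in terms of $\lambda$, $r$, $f$ and $N$. If $f(u)=u^p$, the bound is $C(\lambda r^2)^{-\beta}$ (see \cite{ke,os}).
\end{itemize}
\end{remark}

We begin with the standard approximation by finite boundary data.

\begin{lemma}\label{extr}
There are large solutions $\umin\le\umax$ such that every large supersolution lies above $\umin$ and every subsolution in $\Omega$ lies below $\umax$. If some subsolution exceeds some large supersolution at one point, then \eqref{pb} has a continuum of solutions.
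\end{lemma}

\begin{proof}
Let $u_n\in C(\overline\Omega)$ be the solution with boundary value $n$. By Remark \ref{facts}, the sequence $u_n$ is nondecreasing, locally bounded, and below every large supersolution. Its limit is $\umin$. The minimal large solutions in $\Omega_j=\{d>1/j\}$ decrease with $j$, and they lie above every subsolution in $\Omega$. Their limit is $\umax$.

Under the last assumption, $\umin(x_0)<\umax(x_0)$ at some point $x_0$. Fix a number $\lambda$ between these two values, and solve the equation in $\Omega_j$ with boundary datum $(1-\theta)\umin+\theta\umax$, $0\le\theta\le1$. The solution lies between $\umin$ and $\umax$. It depends continuously on $\theta$, because a solution plus a positive constant is a supersolution. So for some $\theta$ it takes the value $\lambda$ at $x_0$. Letting $j\to\infty$ along a subsequence, we get a large solution with value $\lambda$ at $x_0$.
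\end{proof}

The next lemma is the device taken from \cite{op}.

\begin{lemma}\label{pot}
Let $v$ be a large solution for the weight $a_0$, and let $E\subset\Omega$ be an open set such that $\mu=a_0f(v)\chi_E\in L^1(\Omega)$. If $w$ is the Green potential of $\mu$, then $z=v+w$ is a large supersolution for every weight $a$ that equals $a_0$ outside $E$.
\end{lemma}

\begin{proof}
Since $\mu$ is nonnegative, integrable and locally bounded, $w$ is nonnegative and continuous. Moreover $\Delta z=a_0f(v)\chi_{\Omega\setminus E}\le af(z)$.
\end{proof}

We now describe the channels. Let $N\ge2$ and $\xi\in\partial\Omega$. Choose coordinates $x=(x',s)$ in which $\xi=0$ and the inner normal is $e_N$. Fix $s_0\in(0,\frac14)$ so small that the cone
$$\mathcal C=\{|x'|\le s,\ 0<s\le4s_0\}$$
is contained in $\Omega$, with $d\asymp s$ in $\mathcal C$. Let $\ell$ be a smooth positive function on $(0,4s_0]$ such that
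\begin{equation}\label{ell}
\ell(0^+)=0,\qquad0\le\ell'\le\tfrac14,\qquad|\ell\ell''|\le1.
\end{equation}
Then $\ell(s)\le s/4$, so the sets
$$E_j=\{|x'|<j\ell(s),\ 0<s<js_0\},\qquad j=1,2,3,$$
lie in $\mathcal C$. For $k\ge2N+4$ we define in $E_1$
$$g(s)=k\int_s^{s_0}\frac{d\tau}{\ell(\tau)},\qquad K(x)=e^{g(s)}\Big(1-\frac{|x'|^2}{\ell(s)^2}\Big)^2.$$
Note that $g(0^+)=+\infty$. Let $\underline K=(K-2)^+$ in $E_1$ and $\underline K=0$ in the rest of $\Omega$.

\begin{lemma}\label{channel}
If $M>0$ and $af(Me^g)\le Me^g$ in $E_1$, then $M\underline K$ is a subsolution in $\Omega$.
\end{lemma}

\begin{proof}
Put $y=|x'|^2/\ell^2\in[0,1)$ and $b=1-y$. By \eqref{ell} we have $g''\ge0$ and
$$|\nabla_{x'}b|^2=\frac{4y}{\ell^2},\qquad(\partial_sb)^2\le\frac y{4\ell^2},$$
$$\Delta b=\frac{-2(N-1)+2y(\ell\ell''-3\ell'^2)}{\ell^2}\ge-\frac{2N+1}{\ell^2}.$$
Now
$$e^{-g}\Delta K=(g'^2+g'')b^2+4g'b\,\partial_sb+2|\nabla b|^2+2b\Delta b,$$
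and $4|g'b\,\partial_sb|\le\frac12g'^2b^2+8(\partial_sb)^2$. Therefore
$$\ell^2e^{-g}\Delta K\ge\frac{k^2}2b^2-(4N+8)b+6\ge6-\frac{(4N+8)^2}{2k^2}\ge4.$$
Hence $\Delta(MK)\ge Me^g\ge af(M(K-2))$ on $\{K>2\}$. Since $K<2$ near $\Omega\cap\partial E_1$, the claim follows from Remark \ref{facts}(ii).
\end{proof}

\subsection{The case of a general nonlinearity}

\begin{theorem}\label{gen}
Let $N\ge2$, let $f$ satisfy \eqref{hf}, and let $a_0$ be a weight. Given $\xi\in\partial\Omega$ and $\vare>0$, there are an open set $E\subset\Omega$ and a function $\vartheta\in C^\infty(\Omega)$ such that
$$|E|<\vare,\qquad\overline E\cap\partial\Omega=\{\xi\},\qquad0<\vartheta\le1,\qquad\vartheta=1\ \text{outside}\ E,$$
and such that \eqref{pb} with $a=\vartheta a_0$ has a continuum of solutions.

In particular, taking $a_0=|x-\xi|^2$, uniqueness fails for a weight in $C(\overline\Omega)\cap C^\infty(\Omega)$ that is positive on $\overline\Omega\setminus\{\xi\}$.
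\end{theorem}

\begin{proof}
Let $v$ be a large solution for $a_0$, and let $m(s)$ be the maximum of $1+a_0f(v)$ on the section of $\mathcal C$ at height $s$. For $\vare'>0$, choose a smooth, positive, nondecreasing function $\nu$ on $(0,4s_0]$ with $\nu\le\min\{\frac14,\vare'/m\}$, and put
$$\ell(s)=\int_0^s(s-\tau)\nu(\tau)\,d\tau.$$
Then \eqref{ell} holds and $\ell\le\nu$. As $N\ge2$, for $\vare'$ small we have
$$\int_{E_2}\big(1+a_0f(v)\big)\le C\int_0^{2s_0}\ell^{N-1}m\,ds<\vare.$$
Let $z$ be given by Lemma \ref{pot} with $E=E_2$. We stress that $z$ does not depend on the values we are going to give to $a$ in $E_2$.

Take $x_0$ with $\underline K(x_0)>0$, and then $M$ with $M\underline K(x_0)>z(x_0)$. The closure of $E_1$ relative to $\Omega$ is contained in $E_2$. So a partition of unity gives $\vartheta\in C^\infty(\Omega)$ with $0<\vartheta\le1$, $\vartheta=1$ outside $E_2$, and $\vartheta a_0f(Me^g)\le Me^g$ in $E_1$. For $a=\vartheta a_0$, the function $z$ is a large supersolution and $M\underline K$ is a subsolution. Lemma \ref{extr} concludes the proof.
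\end{proof}

\subsection{The case of a power: a smooth weight}

The channel used above may be too thin for $a$ to be smooth at $\xi$. For powers we can replace the Green potential by an explicit local corrector, and use a wider channel.

\begin{theorem}\label{smooth}
Let $N\ge2$, $f(u)=u^p$ with $p>1$, and $\xi\in\partial\Omega$. There is $a\in C^\infty(\rn)$, positive on $\rn\setminus\{\xi\}$, for which \eqref{pb} has a continuum of solutions.
\end{theorem}

\begin{proof}
We take $\ell(s)=\delta s^2$, where $\delta\le\frac18$ is to be chosen, and we set
$$a_0=e^{-1/|x|},\qquad q=\frac1{|x|\rho},\qquad Y=e^{\beta/|x|}q^{2\beta}.$$
Since $\rho\le C|x|\le C$, we have in $\Omega$
$$|\nabla Y|\le CqY,\qquad|\Delta Y|\le Cq^2Y,\qquad a_0Y^{p-1}=q^2.$$
Moreover $q\asymp s^{-2}$ in $\mathcal C$.

Let $\Psi=\psi(x'/\ell(s))\zeta(s)$, where $\psi$ and $\zeta$ are smooth, have values in $[0,1]$, and do not depend on $\delta$. We choose them so that $\Psi=0$ outside $E_3$ and $\Psi=1-|x'|^2/(16\ell^2)$ in $E_2$. In $E_2$ we have
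$$|\nabla\Psi|\le\frac C{\delta s^2},\qquad\Delta\Psi\le-\frac1{8\delta^2s^4}+\frac C{s^2},$$
with $C$ independent of $\delta$. Thus $z_0=Y(1+\Psi)$ satisfies
$$\Delta z_0\le\frac Y{s^4}\Big(C+\frac C\delta-\frac1{8\delta^2}\Big)\le0\quad\text{in}\ E_2,$$
once $\delta$ is fixed small enough. For this $\delta$ we have $|\nabla\Psi|\le Cq$ and $|\Delta\Psi|\le Cq^2$ in the whole of $\Omega$, so $\Delta z_0\le Ca_0z_0^p$. Hence a large multiple $z$ of $z_0$ is a large supersolution for every weight that equals $a_0$ outside $E_2$.

Now choose $k\ge2N+4$ with $k/\delta>\beta$, and put $m=2(p-1)k/\delta$. Let $\chi$ be a cut-off function of the same product form as $\Psi$, equal to $1$ in $E_1$ and to $0$ outside $E_2$. Define $a(0)=0$ and
$$a=(1-\chi)e^{-1/|x|}+\chi e^{-m/|x|}\quad\text{for}\ x\ne0.$$
Every derivative of $\chi$ is bounded by a power of $1/|x|$, so $a\in C^\infty(\rn)$. In $E_1$ we have $|x|\le2s$ and $g=\frac k\delta(\frac1s-\frac1{s_0})$, whence $a\le e^{-(p-1)g}$. By Lemma \ref{channel}, $\underline K$ is a subsolution. Finally, as $s\to0$ along the axis $x'=0$, we have $\underline K\asymp e^{k/(\delta s)}$ and $z\le Cs^{-4\beta}e^{\beta/s}$. So $\underline K>z$ somewhere, and Lemma \ref{extr} applies.
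\end{proof}

\subsection{The nondegenerate case}

Even a weight bounded away from zero does not guarantee uniqueness. The mechanism here is one-dimensional: small oscillations of $a$ allow a delayed solution to catch up with an earlier one exactly at the boundary.

\begin{theorem}\label{holder}
Let $N\ge1$ and $0<\sigma<1$. There are a continuous nondecreasing $f$ satisfying \eqref{hf} and a weight $a\in C^{0,\sigma}(\overline\Omega)$, with $1\le a\le2$, for which \eqref{pb} has a continuum of solutions.
\end{theorem}

\begin{proof}
{\bf Step 1. The weight.} Let $j_0$ be large. For $j\ge j_0$ put
$$T_j=j^{-1/\sigma},\qquad t_j=-\sum_{i\ge j}T_i,\qquad t_j'=t_j+\frac{T_j}4.$$
Fix $\psi\in C_c^\infty((\frac14,1))$ with $0\le\psi\le1$ and $\int\psi=\frac12$, and define
$$h(t)=1+\frac8\sigma\sum_{j\ge j_0}\frac1j\,\psi\Big(\frac{t-t_j}{T_j}\Big),\qquad a=h(-d).$$
The terms of the sum have disjoint supports and $1/j=T_j^\sigma$. So $a\in C^{0,\sigma}(\overline\Omega)$, and $1\le a\le2$ if $j_0\ge8/\sigma$.

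Let $k_\pm(\tau)=\int_0^\tau e^{\pm Hs}ds=\tau+O(\tau^2)$, and
$$I_j^+=\int_{t_j}^{t_{j+1}}k_+(t_{j+1}-t)h(t)\,dt,\qquad I_j^-=\int_{t_j'}^{t_{j+1}'}k_-(t_{j+1}'-t)h(t)\,dt.$$
Only the $j$-th term of the sum contributes to these integrals, and its support lies in $(t_j',t_{j+1})$. Since $T_j-T_{j+1}\le T_j/(\sigma j)$ and $T_{j+1}\ge T_j/2$, for $j_0$ large we get
\begin{equation}\label{gap}
\begin{split}
I_j^--I_j^+&\ge-\frac{T_j(T_j-T_{j+1})}4+\frac8{\sigma j}\,\frac{T_j}2\,\frac{T_{j+1}}4-CT_j^3\\
&\ge\frac{T_j^2}j\Big(\frac1{4\sigma}-CjT_j\Big)>0.
\end{split}
\end{equation}

{\bf Step 2. The nonlinearity.} Given positive numbers $\Lambda_j$, define nondecreasing $C^1$ functions $\phi_\pm$ on $(-\infty,0)$ by
$$\phi_+=0\ \text{on}\ (-\infty,t_{j_0}],\qquad\phi_+''-H\phi_+'=\Lambda_jh\ \text{on}\ (t_j,t_{j+1}),$$
$$\phi_-=1\ \text{on}\ (-\infty,t_{j_0}'],\qquad\phi_-''+H\phi_-'=\Lambda_jh\ \text{on}\ (t_j',t_{j+1}').$$
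Put $A_j=\phi_+(t_j)$ and $B_j=\phi_-(t_j')$, so that $A_{j_0}=0$ and $B_{j_0}=1$. The quantities $A_{j+1}-\Lambda_jI_j^+$ and $B_{j+1}-\Lambda_jI_j^-$ depend only on the $\Lambda_i$ with $i<j$. By \eqref{gap} we can therefore choose an increasing sequence $\Lambda_j$, inductively, such that
$$B_j+1<A_{j+1}<B_{j+1}\quad\text{for all}\ j\ge j_0,\qquad\phi_+(t_{j_0}')>1.$$
Let $f$ be the continuous function with $f(0)=0$ that equals $\Lambda_j$ on $[B_j,A_{j+1}]$ and is affine on $[A_j,B_j]$. It is nondecreasing, and
$$f(\phi_+)\le\Lambda_j\ \text{on}\ (t_j,t_{j+1}),\qquad f(\phi_-)\ge\Lambda_j\ \text{on}\ (t_j',t_{j+1}').$$
Since $\Delta[\phi(-d)]=\phi''-\phi'\Delta d$, the function $\phi_+(-d)$ is a subsolution and $\phi_-(-d)$ is a large supersolution. The former exceeds the latter on $\{d=-t_{j_0}'\}$.

It remains to check \eqref{hf}. From $\phi_-''\le2f(\phi_-)$ we get $\phi_-'\le2\sqrt{F(\phi_-)}$, and so $\int_1^\infty F^{-1/2}\le2|t_{j_0}|$. We conclude by Lemma \ref{extr}.
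\end{proof}

\section{Uniqueness in the model case}\label{secmodel}

In this section $f(u)=u^p$ with $p>1$. Large solutions are then positive, by the strong maximum principle. The first part of the next lemma is the convexity argument of Marcus and V\'eron \cite{mv}.

\begin{lemma}\label{conv}
If $\umax\le C\umin$ near $\partial\Omega$, then \eqref{pb} has a unique solution. Moreover, for every weight and for $d=d(x)$ small,
\begin{equation}\label{low}
\umin(x)\ge c\Big(d^2\sup_{\Omega\cap B(x,5d)}a\Big)^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Increasing $C$, we have $\umax\le C\umin$ in $\Omega$. Let
$$z=\umin-\frac1{2C}(\umax-\umin)\ge\frac{\umin}2.$$
The function $\umin$ is a convex combination of $z$ and $\umax$ with constant coefficients. By the convexity of $f$, $z$ is a large supersolution. Hence $z\ge\umin$, that is, $\umax\le\umin$.

For \eqref{low}, let $x^*$ be the reflection of $x$ through its nearest boundary point. Then $B(x^*,d)$ does not meet $\Omega$. Put
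$$\varphi(y)=\vare\big(d^N|y-x^*|^{-N}-3^{-N}\big).$$
The set $\Omega\cap\{\varphi>0\}$ is contained in $B(x,5d)$, and on it $\varphi\le\vare$ and $\Delta\varphi\ge c\vare d^{-2}$. So $\varphi^+$ is a bounded subsolution when $\vare$ is a small multiple of the right-hand side of \eqref{low}. Then $\umin(x)\ge\varphi(x)=(2^{-N}-3^{-N})\vare$.
\end{proof}

\subsection{Weights of finite type}

The zero of the weight in Theorem \ref{smooth} has infinite order. This cannot be avoided.

\begin{theorem}\label{finite}
If the weight $a$ belongs to $C^\infty(\overline\Omega)$ and has no zero of infinite order on $\partial\Omega$, then \eqref{pb} has a unique solution. This applies to every weight that is real analytic in a neighborhood of $\overline\Omega$.
\end{theorem}

\begin{proof}
Extend $a$ smoothly to $\rn$ and put $S(y,r)=\sup_{B(y,r)}|a|$. By compactness, there is $m$ such that $\sum_{|\nu|\le m}|\partial^\nu a|\ge c$ on $\overline\Omega$. Hence, for $y\in\overline\Omega$ and $r\le1$,
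$$A(y,r):=\sum_{|\nu|\le m}r^{|\nu|}|\partial^\nu a(y)|\ge cr^m.$$
We use Taylor's formula, whose remainder is $O(r^{m+1})$, and the equivalence of norms on polynomials of degree at most $m$. For $r\le r_0$ small they give $S(y,r)\asymp A(y,r)$, and $r|\nabla a|\le CS(y,r)$ in $B(y,r)$. In particular
\begin{equation}\label{doub}
S(y,\theta r)\ge c\,\theta^mS(y,r)\qquad\text{for}\ 0<\theta\le1,\ r\le r_0.
\end{equation}

Let $B(y,r)\subset\Omega$ with $r\le r_0$, and let $y_1$ be a maximum point of $a$ on $\overline{B(y,r/2)}$. By \eqref{doub} and the gradient bound, $a\ge\eta S(y,r)$ in $B(y_1,2\eta r)$, for a fixed $\eta\in(0,\frac14)$. By Remark \ref{facts}(iii), $u=\umax$ is at most $C(r^2S(y,r))^{-\beta}$ in $B(y_1,\eta r)$. Since $u$ is subharmonic, averaging over $B(y,r)$ gives
\begin{equation}\label{mean}
u(y)\le(1-\eta^N)\sup_{B(y,r)}u+C\big(r^2S(y,r)\big)^{-\beta}.
\end{equation}

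Now let $d=d(x)\le r_0/5$ and $n=(m+2)\beta$. Let $y$ maximize $(\frac d2-|y-x|)^nu(y)$ on $\overline{B(x,d/2)}$, and put $R=\frac d2-|y-x|$. In $B(y,\theta R)$ we have $u\le(1-\theta)^{-n}u(y)$. Fix $\theta$ so small that $(1-\eta^N)(1-\theta)^{-n}<1$, and apply \eqref{mean} with $r=\theta R$. By \eqref{doub},
$$S(y,\theta R)\ge c(R/d)^mS(y,2d)\ge c(R/d)^mS(x,d).$$
Therefore
$$(d/2)^nu(x)\le R^nu(y)\le C\big(d^{-m}S(x,d)\big)^{-\beta},$$
that is, $\umax(x)\le C(d^2S(x,d))^{-\beta}$. By \eqref{low} and \eqref{doub}, $\umin$ satisfies the opposite bound with another constant. Lemma \ref{conv} ends the proof.
\end{proof}

\subsection{Weights comparable with a function of the distance}

Here we impose no monotonicity and no rate of decay. We first need a fact about ordinary differential equations.

\begin{lemma}\label{ode}
Let $\delta\le1$ and let $h$ be continuous on $[0,\delta)$, with $0<h\le1$. Let $0<\phi_1\le\phi_2$ be unbounded solutions of $\phi''=h\phi^p$ on $[0,\delta)$ with $\phi_1'(0)=\phi_2'(0)=0$. Then $R=\phi_2/\phi_1$ is bounded.
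\end{lemma}

\begin{proof}
The Wronskian $\phi_1\phi_2'-\phi_2\phi_1'$ vanishes at $0$ and is nondecreasing, so $R$ is nondecreasing. The function $\psi=\phi_1'$ increases to $+\infty$. Put $q=\frac{p+1}2$, so that $1<q<p$. By convexity $\phi_1\le\phi_1(0)+\psi$, and multiplying the equation by $\psi$ gives $\psi^2\le\phi_1^{p+1}$. Hence, for $t$ close to $\delta$,
\begin{equation}\label{odea}
\phi_1\le2\psi,\qquad\psi\le\phi_1^{\,q}.
\end{equation}

Fix such a $t$ and use $\tau=\int_t^{\,\cdot}h$ as a new variable. Then $d\phi_2'/d\tau=\phi_2^p$ and, since $h\le1$, $d\phi_2/d\tau\ge\phi_2'$. So $\phi_2$ lies above the solution of $y''=y^p$ with $y(0)=\phi_2(t)$ and $y'(0)=0$, which blows up at $\tau=C\phi_2(t)^{-(p-1)/2}$. It follows that
\begin{equation}\label{odeb}
\int_t^\delta h\le C\phi_2(t)^{-(p-1)/2}.
\end{equation}

Define $t<t'<t''<\delta$ by $\psi(t')=2\psi(t)$ and $\phi_1(t'')=2\phi_1(t')$. By \eqref{odea} we have $\phi_1(t')\le4\psi(t)$, so
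$$\psi(t)=\int_t^{t'}h\phi_1^p\le(4\psi(t))^p\int_t^\delta h.$$
Together with \eqref{odeb} this gives $\phi_2(t)\le C\psi(t)^2$. Using \eqref{odea} once more, we obtain
\begin{equation}\label{odec}
R(t)\le C\psi(t)^2,\qquad\psi(t'')\le(8\psi(t))^q.
\end{equation}
On the other hand $\phi_2''=R^p\phi_1''$. So on $[t',\delta)$ we have $\phi_2'\ge R(t)^p(\psi-\psi(t))\ge\frac12R(t)^p\psi$, and integration over $[t',t'']$ gives
\begin{equation}\label{oded}
R(t'')\ge\tfrac14R(t)^p.
\end{equation}

Suppose that $R(t_0)>4^\beta$ for some $t_0$ close to $\delta$, and set $t_{j+1}=t_j''$. Then \eqref{oded} gives $\log R(t_j)\ge cp^j$, while \eqref{odec} gives $\log R(t_j)\le Cq^j$. This is impossible, since $q<p$.
\end{proof}

\begin{theorem}\label{profile}
Assume that near each connected component of $\partial\Omega$ we have $a\asymp h_0(d)$, for some bounded, continuous, positive function $h_0$ on $(0,1]$, which may depend on the component. Then \eqref{pb} has a unique solution. In particular, uniqueness holds for every weight if $N=1$, and for every radial weight in a ball or an annulus.
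\end{theorem}

\begin{proof}
We work in the collar $\{d<\delta\}$ of one component, with $\delta$ small. We may assume $h_0\le1$, and we put $h(t)=h_0(\delta-t)$. For $\lambda>0$ let $\phi_\lambda$ solve
$$\phi''=h\phi^p,\qquad\phi(0)=\lambda,\qquad\phi'(0)=0.$$
These functions increase with $t$ and with $\lambda$. Since $h$ is bounded, continuous dependence holds up to $t=\delta$. So the values of $\lambda$ for which $\phi_\lambda$ is bounded on $[0,\delta)$ form a nonempty open interval $(0,\lambda_1)$. Since $h$ is locally bounded below, a solution that is large enough at a point of $[0,\delta)$ blows up shortly afterwards. So the values of $\lambda$ for which $\phi_\lambda$ blows up at some $t_\lambda<\delta$ form a nonempty open interval $(\lambda_2,\infty)$. Thus $\lambda_1\le\lambda_2$, and both $\phi_{\lambda_1}$ and $\phi_{\lambda_2}$ are defined and unbounded on $[0,\delta)$. By Lemma \ref{ode}, $\phi_{\lambda_2}\le C\phi_{\lambda_1}$.

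Let $m_\pm(d)=2\pm\sqrt d\in[1,3]$, and evaluate $\phi=\phi_\lambda$ at $\delta-d$. Then
$$\Delta(m_\pm\phi)=m_\pm\phi''-\phi'(2m_\pm'+m_\pm\Delta d)+\phi(m_\pm''+m_\pm'\Delta d).$$
If $\delta$ is small in terms of $H$, the last two terms are nonpositive for $m_+$ and nonnegative for $m_-$. Hence $Mm_+\phi_\lambda$ is a supersolution for $M$ large and $\vare m_-\phi_\lambda$ is a subsolution for $\vare$ small, with $M$ and $\vare$ independent of $\lambda$. We also require $M\lambda_2\ge\umax$ and $3\vare\lambda_1\le\umin$ on $\{d=\delta\}$.

For $\lambda>\lambda_2$, comparison in $\{\delta-t_\lambda<d<\delta\}$ gives $\umax\le3M\phi_\lambda$ there. For $\lambda<\lambda_1$, comparison in the collar gives $\umin\ge\vare\phi_\lambda$. Letting $\lambda\downarrow\lambda_2$ in the first inequality and $\lambda\uparrow\lambda_1$ in the second, we get
$$\umax\le3M\phi_{\lambda_2}\le C\phi_{\lambda_1}\le C\umin$$
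in the collar. We conclude by Lemma \ref{conv}.
\end{proof}

\subsection{The logarithmic threshold}

We now ask how much a weight may oscillate. For $\gamma\ge0$ and $\kappa\ge0$ we consider the weights such that
\begin{equation}\label{log}
c\,\rho^\gamma L^{-\kappa}\le a\le C\rho^\gamma\quad\text{in}\ \Omega,
\end{equation}
and we put $\alpha=(2+\gamma)\beta$. Recall that $L\asymp1+|\log d|$.

\begin{theorem}\label{logyes}
If \eqref{log} holds with $\kappa<p$, then \eqref{pb} has a unique solution.
\end{theorem}

\begin{proof}
Write $u=\umin$, $U=\rho^\alpha u$ and $V=au^{p-1}$. By \eqref{low} and Remark \ref{facts}(iii), there is $c_1\in(0,1]$ such that
\begin{equation}\label{two}
U\ge c_1,\qquad\umax\le C\rho^{-\alpha}L^{\kappa\beta}.
\end{equation}
For $T$ large let $D_T=\{L<T\}$ and $\vare=\vare_0T^{-\kappa/p}$, where $\vare_0\le\frac12$ will be fixed independently of $T$. Define $Z=Z_1-Z_2$, where
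$$Z_1=u^{1-\vare}(\rho^{-\alpha-1})^\vare=U^{1-\vare}\rho^{-\alpha-\vare},\qquad Z_2=\frac{p-1}{2p}\,c_1\rho^{-\alpha-\vare}.$$
Since $U^{1-\vare}\ge c_1$, we have $Z\ge\frac{p+1}{2p}Z_1$. We use the identity $\Delta Z_1/Z_1=\Delta\log Z_1+|\nabla\log Z_1|^2$, the convexity of the square, and \eqref{rho}. They give
$$\frac{\Delta Z_1}{Z_1}\le(1-\vare)\frac{\Delta u}u+\vare\frac{\Delta\rho^{-\alpha-1}}{\rho^{-\alpha-1}}\le V+\frac{C\vare}{\rho^2},\qquad\frac{\Delta Z_2}{Z_1}\ge\frac{cU^{\vare-1}}{\rho^2}\ge\frac c{\rho^2U}.$$
In $D_T$ we also have $V\ge c\rho^{-2}T^{-\kappa}U^{p-1}$. Hence
$$\frac{\rho^2}{Z_1}(\Delta Z-pVZ)\le C\vare-c\big(T^{-\kappa}U^{p-1}+U^{-1}\big)\le(C\vare_0-c)T^{-\kappa/p},$$
where the last step follows by treating $U\le T^{\kappa/p}$ and $U>T^{\kappa/p}$ separately. Fix $\vare_0$ so that the right-hand side is negative. By the convexity of $f$, the function $u+\lambda Z$ is then a supersolution in $D_T$ for every $\lambda>0$.

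On $\partial D_T$ we have $Z\ge c\rho^{-\alpha}e^{\vare T}$. By \eqref{two} and comparison,
$$\umax\le u+CT^{\kappa\beta}\exp\big(-\vare_0T^{1-\kappa/p}\big)Z\quad\text{in}\ D_T.$$
At any fixed point, $Z$ stays bounded as $T\to\infty$. Since $\kappa<p$, we get $\umax\le u$.
\end{proof}

\begin{theorem}\label{logno}
Let $N\ge2$, $\alpha>N-1$ and $\kappa>p+2$. There is a weight $a\in C^\infty(\Omega)$ satisfying \eqref{log} for which \eqref{pb} has a continuum of solutions.
\end{theorem}

\begin{proof}
This time the channel is close to a cone carrying a harmonic function of degree $-\alpha$. We put the origin at a boundary point, and we write $r=|x|$, $t=\log(1/r)$, and $\theta$ for the angle between $x$ and the inner normal.

{\bf Step 1. Two almost harmonic functions.} Let $\lambda=\alpha(\alpha-N+2)$ and $b=2\alpha-N+2>0$. If $\Delta_S$ is the Laplacian on the unit sphere, then
\begin{equation}\label{polar}
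\Delta\big(r^{-\alpha}\varphi(t,\theta)\big)=r^{-\alpha-2}\big(\varphi_{tt}+b\varphi_t+\Delta_S\varphi+\lambda\varphi\big).
\end{equation}
Let $\Phi(\theta)$ be the regular solution of $\Delta_S\Phi+\lambda\Phi=0$ with $\Phi(0)=1$. The number $\lambda$ exceeds $N-1$, which is the first Dirichlet eigenvalue of the hemisphere. So $\Phi$ has a first zero $\theta_0<\pi/2$, and $\Phi'(\theta_0)<0$. Fix $\theta_1\in(\theta_0,\pi/2)$ with $\Phi<0$ on $(\theta_0,\theta_1]$. The derivative $\Phi_1$ of $\Phi$ with respect to $\alpha$ solves
$$\Delta_S\Phi_1+\lambda\Phi_1=-b\Phi.$$
Green's formula on $\{\theta<\theta_0\}$ gives $\Phi_1(\theta_0)\Phi'(\theta_0)>0$, so $\Phi_1(\theta_0)<0$.

Let $A=(p+1)\beta>1$ and $B=(\kappa-1)\beta>A$, and define $\eta>0$ by $(B-A)\Phi_1(\theta_0)=-8\eta$. Set
$$P_-=t\Phi+A\Phi_1-\eta,\qquad W_-=r^{-\alpha}t^{A-1}P_-,$$
$$P_+=t\Phi+B\Phi_1+\eta,\qquad W_+=r^{-\alpha}t^{B-1}P_+.$$
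For $r_1$ small, the cone $\Gamma=\{\theta<\theta_1,\ 0<r<2r_1\}$ lies in $\Omega$, and $\rho\asymp r$ and $L\asymp t$ in $\Gamma$. By \eqref{polar} we have $\Delta W_-=r^{-\alpha-2}t^{A-1}(-\lambda\eta+O(1/t))$, and similarly for $W_+$. So, for $r_1$ small,
\begin{equation}\label{wpm}
\Delta W_-\le-\tfrac{\lambda\eta}2\,r^{-\alpha-2}t^{A-1},\qquad\Delta W_+\ge\tfrac{\lambda\eta}2\,r^{-\alpha-2}t^{B-1}\qquad\text{in}\ \Gamma.
\end{equation}
In a fixed neighborhood of $\theta_0$ we have $P_--P_+\ge5\eta$. Outside that neighborhood, $P_\pm$ tend uniformly to $+\infty$ (if $\theta<\theta_0$) or to $-\infty$ (if $\theta>\theta_0$) as $r\to0$. Reducing $r_1$, we therefore have $P_\pm<-\eta$ near $\{\theta=\theta_1\}$, and
$$P_->4\eta\quad\text{in}\ E:=\Gamma\cap\{r<r_1,\ P_+>-\eta\}.$$

{\bf Step 2. The supersolution.} Let $G\ge\eta$ be a smooth function with $G(s)=\eta$ for $s\le0$ and $G(s)=s$ for $s\ge2\eta$. Put $Y=r^{-\alpha}t^{A-1}G(P_-)$ in $\Gamma$, and $Y=\eta r^{-\alpha}t^{A-1}$ in the rest of $\{0<r<2r_1\}$. Let $\zeta(r)$ be a cut-off function equal to $1$ for $r\le r_1$ and to $0$ for $r\ge\frac32r_1$, and define
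$$z_0=\zeta Y+\rho^{-\alpha}.$$
In $E$ we have $Y=W_-$. Since $A>1$, \eqref{wpm} and \eqref{rho} give $\Delta z_0\le0$ in $E$, if $r_1$ is small.

We claim that $\Delta z_0\le C\rho^\gamma z_0^p$ in $\Omega$. First note that $\rho^\gamma z_0^p\ge\rho^{-2}z_0$. This controls $\Delta\rho^{-\alpha}$. It controls $\Delta(\zeta Y)$ for $r\ge r_1$, where this term is bounded. It also controls $\Delta Y$ outside $\Gamma$, where $|\Delta Y|\le Cr^{-2}Y$. In $\Gamma$ we have $|\nabla P_-|\le Ct/r$ and $|\Delta P_-|\le Ct/r^2$. Since $(A-1)p=A+1$,
$$|\Delta Y|\le Cr^{-\alpha-2}t^{A+1}\le C\rho^\gamma Y^p\quad\text{in}\ \Gamma.$$
This proves the claim. Consequently a large multiple $z$ of $z_0$ is a large supersolution for every weight that equals $\rho^\gamma$ outside $E$.

{\bf Step 3. The subsolution.} Let $E'=\Gamma\cap\{r<r_1/2,\ P_+>0\}$. Its closure relative to $\Omega$ is contained in $E$. Take $\chi\in C^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ in $E'$ and $\chi=0$ outside $E$. The weight
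$$a=\rho^\gamma(1-\chi+\chi L^{-\kappa})$$
satisfies \eqref{log}. Since $Bp-\kappa=B-1$, we have $aW_+^p\le Cr^{-\alpha-2}t^{B-1}$ in $E'$. Let $k>0$ exceed the supremum of $W_+$ on $\Gamma\cap\{r=r_1/2\}$. By \eqref{wpm} and Remark \ref{facts}(ii), the function equal to $\vare(W_+-k)^+$ in $E'$ and to $0$ elsewhere is a subsolution, for $\vare$ small.

On the axis $\theta=0$, as $r\to0$, this subsolution is comparable with $r^{-\alpha}t^B$, while $z\le Cr^{-\alpha}t^A$. Since $B>A$, Lemma \ref{extr} applies.
\end{proof}

\begin{remark}
The condition $\alpha>N-1$ holds for every $\gamma\ge0$ if $p<\frac{N+1}{N-1}$, and for every $p$ if $\gamma$ is large. If $\gamma>0$, the weight of Theorem \ref{logno} is continuous on $\overline\Omega$. Theorems \ref{logyes} and \ref{logno} show that the admissible oscillation is a power of the logarithm, but they do not identify the critical power. We leave open the range $p\le\kappa\le p+2$, as well as the case $\alpha\le N-1$ with $\kappa\ge p$.
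\end{remark}

\section{Singular quadratic gradient terms}\label{secquad}

We finally return to \eqref{pbq}, where $\eta>0$ and $\tilde a$ is a weight. By a solution we mean a function $v\in C(\overline\Omega)\cap C^1(\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$, and satisfies the equation in the sense of distributions.

Such solutions have finite energy. Indeed, we may test the equation with the compactly supported truncation $\min\{(v-\vare)^+,k\}$. Taking $k$ large and letting $\vare\to0$ gives $v\in H^1_0(\Omega)$. Dividing by $k$, and letting first $k\to0$ and then $\vare\to0$, gives $|\nabla v|^2/v\in L^1(\Omega)$.

\begin{theorem}
Let $N\ge2$. Problem \eqref{pbq} has at most one solution for every weight $\tilde a$ if and only if $\eta<1$. More precisely, if $\eta\ge1$ and $\xi\in\partial\Omega$, there is $\tilde a\in C(\overline\Omega)\cap C^\infty(\Omega)$, positive on $\overline\Omega\setminus\{\xi\}$, for which \eqref{pbq} has a continuum of solutions. If $\eta>1$, one can take $\tilde a\in C^\infty(\rn)$.
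\end{theorem}

\begin{proof}
The case $\eta<1$ is well known. The function $u=v^{1-\eta}$ solves $-\Delta u=(1-\eta)\tilde a\,u^{-\eta/(1-\eta)}$ and vanishes on $\partial\Omega$. The right-hand side decreases with $u$, so the maximum principle gives uniqueness.

If $\eta>1$, we apply Theorem \ref{smooth} with $p=\frac\eta{\eta-1}$, and we take $v=u^{1-p}$ and $\tilde a=(p-1)a$.

If $\eta=1$, we apply Theorem \ref{gen} with $f(u)=e^u-1$ and $a_0=|x-\xi|^2$. Let $\varphi\in C(\overline\Omega)$ solve $\Delta\varphi=a$ in $\Omega$, with $\varphi=0$ on $\partial\Omega$. Every large solution $u$ satisfies $\Delta(u+\varphi)=ae^u$. Hence $v=e^{-u-\varphi}$ solves \eqref{pbq} with $\tilde a=ae^{-\varphi}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a6} D. Arcoya, J. Carmona, T. Leonori, P. J. Mart\'inez-Aparicio, L. Orsina and F. Petitta, Existence and nonexistence of solutions for singular quadratic quasilinear equations, J. Differential Equations 246 (2009), 4006--4042.

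\bibitem{bm} C. Bandle and M. Marcus, ``Large'' solutions of semilinear elliptic equations: existence, uniqueness and asymptotic behaviour, J. Anal. Math. 58 (1992), 9--24.

\bibitem{cl} J. Carmona and T. Leonori, A uniqueness result for a singular elliptic equation with gradient term, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 983--994.

\bibitem{cd} F. C. C\^irstea and Y. Du, General uniqueness results and variation speed for blow-up solutions of elliptic equations, Proc. London Math. Soc. 91 (2005), 459--482.

\bibitem{cr} F. C. C\^irstea and V. R\u adulescu, Uniqueness of the blow-up boundary solution of logistic equations with absorbtion, C. R. Math. Acad. Sci. Paris 335 (2002), 447--452.

\bibitem{cdg} O. Costin, L. Dupaigne and O. Goubet, Uniqueness of large solutions, J. Math. Anal. Appl. 395 (2012), 806--812.

\bibitem{dh} Y. Du and Q. Huang, Blow-up solutions for a class of semilinear elliptic and parabolic equations, SIAM J. Math. Anal. 31 (1999), 1--18.

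\bibitem{ddgr} S. Dumont, L. Dupaigne, O. Goubet and V. R\u adulescu, Back to the Keller--Osserman condition for boundary blow-up solutions, Adv. Nonlinear Stud. 7 (2007), 271--298.

\bibitem{gm07} J. Garc\'ia-Meli\'an, Uniqueness for boundary blow-up problems with continuous weights, Proc. Amer. Math. Soc. 135 (2007), 2785--2793.

\bibitem{gm11} J. Garc\'ia-Meli\'an, Multiplicity of positive solutions to boundary blow-up elliptic problems with sign-changing weights, J. Funct. Anal. 261 (2011), 1775--1798.

\bibitem{gls} J. Garc\'ia-Meli\'an, R. Letelier-Albornoz and J. Sabina de Lis, Uniqueness and asymptotic behaviour for solutions of semilinear problems with boundary blow-up, Proc. Amer. Math. Soc. 129 (2001), 3593--3602.

\bibitem{ke} J. B. Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{kim} S. Kim, Boundary blow-up solutions: gradient asymptotics and uniqueness, arXiv:2608.17186 (2026).

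\bibitem{lg03} J. L\'opez-G\'omez, The boundary blow-up rate of large solutions, J. Differential Equations 195 (2003), 25--45.

\bibitem{lg06} J. L\'opez-G\'omez, Optimal uniqueness theorems and exact blow-up rates of large solutions, J. Differential Equations 224 (2006), 385--439.

\bibitem{lgb} J. L\'opez-G\'omez, Metasolutions of Parabolic Equations in Population Dynamics, CRC Press, Boca Raton, 2016.

\bibitem{lm} J. L\'opez-G\'omez and L. Maire, Uniqueness of large positive solutions, Z. Angew. Math. Phys. 68 (2017), Paper No. 86.

\bibitem{lmv} J. L\'opez-G\'omez, L. Maire and L. V\'eron, General uniqueness results for large solutions, Z. Angew. Math. Phys. 71 (2020), Paper No. 109.

\bibitem{ms} M. Marcus and A. Shishkov, Fading absorption in non-linear elliptic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 315--336.

\bibitem{mv} M. Marcus and L. V\'eron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, Arch. Rational Mech. Anal. 144 (1998), 201--231.

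\bibitem{op} F. Oliva and F. Petitta, On singular elliptic equations with measure sources, ESAIM Control Optim. Calc. Var. 22 (2016), 289--308.

\bibitem{os} R. Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{sh} A. Shishkov, Large and very singular solutions to semilinear elliptic equations, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 102.

\end{thebibliography}

\end{document}
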